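\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Pic}{\operatorname{Pic}}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[Branch quartics of twistor spaces on $4\CP^2$]
{A short derivation of the branch quartics of Moishezon twistor spaces on $4\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Honda's theorem on the branch divisor of the
anticanonical map for Moishezon twistor spaces on $4\CP^2$ of types II and III.
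The quartic is obtained as the discriminant of a quadratic equation, which we
find by restricting sections of $K^{-3/2}$ to a cycle of rational curves.
We also correct two points about the coordinates in the original statement,
and show that both corrections are necessary.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Moishezon twistor spaces on $4\CP^2$ whose anticanonical
map has degree two. They are bimeromorphic to double covers of a scroll
$Y\subset\CP^4$ of planes over a conic, and they fall into four types.
For types II and III, Honda \cite[Theorem 5.3]{Ho11b} found that the branch
divisor is cut out on $Y$ by
$$
z_0z_1z_3z_4=Q^2\qquad\text{and}\qquad z_0z_1z_4(z_0-\lambda z_1)=Q^2
$$
respectively, where the quadric $Q$ is degenerate on the plane $z_0=z_1=0$.
Equations of this shape first appeared for $3\CP^2$, in the work of Poon
\cite{P92} and Kreussler--Kurke \cite{KK92}. Our purpose is to give a short
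proof of Honda's theorem.

The known proof begins by eliminating the base locus of the anticanonical system,
through a sequence of blowups and small resolutions which depends on the type.
It then shows that the branch divisor is a quartic section, finds five double
curves on it, passes a quadric through them, and ends with a computation of
ideals. The combined version \cite{Ho14} and the extensions to $n\CP^2$ in
\cite{Ho15,Ho23} also rely on blowups and double curves.

None of these steps is needed here, and we treat the two types together.
Let $F=K^{-1/2}$. We construct a section $u$ of $3F$ such that $u\ol u$ is an
explicit product of sections of $F$ and $2F$. The restriction of $H^0(3F)$ to
the base curve of $|F|$ has dimension only two, and this forces a relation
$s_0(u+\ol u)=2Q$, with $s_0\in H^0(F)$ and $Q$ a quadric. So we know the sum
and the product of $s_0u$ and $s_0\ol u$. The required quartic is the
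discriminant of the resulting quadratic equation.

The statement in \cite{Ho11b} needs two corrections, both about coordinates.
First, the conic is written there as $z_0^2=z_1z_2$, whereas the proof places
three of its points at the coordinate vertices. We use the conic
$z_0z_1=(z_0-z_1)z_2$, which agrees with that proof. Second, for type II the
last two linear factors are taken there as the coordinates $z_3,z_4$. For
certain spaces, which we call exceptional, these factors are linearly dependent
modulo $z_0,z_1,z_2$. Apart from these two points, Theorem \ref{thm:main} is
the full original statement.

In Section \ref{s:F} we recall the classification which defines the types.
In Section \ref{s:u} we construct $u$, in Section \ref{s:res} we restrict $2F$
and $3F$ to the base curve, and in Section \ref{s:eq} we prove the theorem.
Section \ref{s:coord} is not used in that proof. It shows that neither
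correction can be avoided.

Several ingredients have earlier sources. Lemma \ref{lemma:D} is due to
Kreussler \cite{Kr98}. The divisors $X_i$ of Lemma \ref{lemma:X}, and the use of
Hitchin's vanishing theorem to find them, come from
\cite[Proposition 3.1]{Ho11b}. Proposition \ref{prop:2F} is a form of the fact,
found in \cite[Section 4]{Ho11b}, that two divisors are contracted to lines.
We prove all three below. Multiplying a sum of degree-one divisors by its
conjugate to obtain an equation is a device of \cite[Section 2.2]{Ho14}.
The presentation of a plane quartic as $Q^2$ minus a product of four bitangents
is classical \cite[Section 6.1]{Do12}. What is new is the section $u$ and the
dimension count which gives $u+\ol u$.

\vspace{3mm}\noindent
{\bf Notations.}
Line bundles are written additively, and a divisor is often identified with its
line bundle. A bar denotes conjugation by the real structure. The degree of a
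line bundle on a twistor space is its degree on a twistor line, so $\deg F=2$.
We write $(s)$ for the zero divisor of a section $s$, and $(\ ,\ )$ for
intersection numbers. The branch divisor of a dominant meromorphic map
$Z\to Y$ of degree two is that of the normalization of $Y$ in $\CC(Z)$, or
equivalently that of any elimination of the indeterminacy.

\section{The fundamental system of the twistor spaces}\label{s:F}
Throughout, $Z$ is a Moishezon twistor space on $4\CP^2$ whose anticanonical map
$\Phi$ has degree two over its image. As in \cite{Ho11b}, the starting point is
the following classification.

\begin{proposition}[\cite{Ho11a}, {\cite[Section 2]{Ho14}}]\label{prop:cl}
We have $h^0(F)=2$ and $h^0(2F)=5$. The image $Y=\Phi(Z)\subset\CP^4$ is the
scroll defined by the quadratic relation among the elements of $S^2H^0(F)$.
A general real member $S\in|F|$ is irreducible, and the other members cut out
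on it a reduced cycle of smooth rational curves
$$C=C_1+\dots+C_k+\ol C_1+\dots+\ol C_k,\qquad 2\le k\le5,$$
written in cyclic order. The self-intersection numbers of $C_1,\dots,C_k$ on $S$
are $-3,-2,\dots,-2,-1$.
\end{proposition}

The space is of {\em type} I, II, III or IV according as $k=2,3,4$ or $5$.
From now on $k=3$ or $4$. We fix $S$ and a real section $t\in H^0(F)$ with
$(t)=S$. We also use three standard facts.

\begin{enumerate}
\item[(a)] A real irreducible member of $|F|$ is smooth \cite{PP94}.
A reducible real member is a sum $D+\ol D$ of smooth irreducible divisors of
degree one, and $D\cap\ol D$ is a twistor line \cite[Section 1]{P92}.
\item[(b)] The group $\Pic Z=H^2(Z,\ZZ)$ is torsion free. Let $N$ be the
subgroup of classes of degree zero. Restriction identifies $N$ with
$\{\xi\in\Pic S\mid\ol\xi=-\xi\}$, and the form
$\langle\xi,\eta\rangle=-\frac12(\xi,\eta)_S$ makes it the standard lattice
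$\ZZ^4$. Indeed, $S$ is a blowup of $\CP^1\times\CP^1$ with exceptional classes
$e_i,\ol e_i$ $(1\le i\le4)$, and the $e_i-\ol e_i$ are the restrictions of an
orthonormal basis of $H^2(4\CP^2,\ZZ)=N$; see \cite{PP94,Kr98}.
\item[(c)] The space $Z$ is of positive type \cite{P88}. By Hitchin's vanishing
theorem \cite{Hi80} and Serre duality, $H^2(\mathscr L)=H^3(\mathscr L)=0$
whenever $\deg\mathscr L\ge-2$. The Riemann--Roch formula \cite{Hi81} gives
$\chi(F)=2$, and $\chi(\xi)=1-\langle\xi,\xi\rangle$ for $\xi\in N$.
\end{enumerate}

By adjunction, the degrees of $F$ on $C_1,\dots,C_k$ are $-1,0,\dots,0,1$. Put
$$B=C_1+\dots+C_{k-1}.$$
Starting from $C_1$ and moving along this chain, we see that
\begin{equation}\label{van}
\text{for $m>0$, every section of $mF$ over $B$ or $\ol B$ is zero.}
\end{equation}

\begin{lemma}\label{lemma:K}
{\rm(i)} For $m=2,3$, the kernel of $H^0(mF)\to H^0(C,mF)$ is
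$H^0(F)\cdot H^0((m-1)F)$.
{\rm(ii)} If $b\in N$ and $\langle b,b\rangle=1$, then
$H^0(F+b)\to H^0(C,F+b)$ is surjective.
\end{lemma}

\begin{proof}
The curve $C$ is the complete intersection of two members of $|F|$. So for each
line bundle $\mathscr L$ there is a Koszul sequence
$$0\lra\mathscr L-2F\lra(\mathscr L-F)^{\oplus2}\lra
\mathscr I_C\otimes\mathscr L\lra0.$$
We have $h^0(\mathscr O)=1$ and $h^0(F)=2$, and $h^0(b)=0$ because effective
divisors have positive degree. Hence (c) gives
$H^1(\mathscr O)=H^1(F)=H^1(b)=0$. The first two vanishings prove (i).
The third, together with $H^2(b-F)=0$, gives
$H^1(\mathscr I_C\otimes(F+b))=0$, which proves (ii).
\end{proof}

\begin{lemma}\label{lemma:D}
For $0\le j\le k-1$ there is a divisor $D_j$ of degree one such that
$$D_j+\ol D_j\in|F|,\qquad
D_j|_S=C_{j+1}+\dots+C_k+\ol C_1+\dots+\ol C_j.$$
The twistor line $L_j=D_j\cap\ol D_j$ joins the two ends of this chain.
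\end{lemma}

\begin{proof}
The ends of the chain are conjugate nodes $p,\ol p$ of $C$. Let $L_j$ be the
twistor line through them. It is real, so it is not a component of $C$.
All sections of $F$ vanish at $p$ and $\ol p$, and $(F,L_j)=2$. Therefore
$L_j\cap C=\{p,\ol p\}$, and exactly one member of $|F|$ contains $L_j$.
This member is real. If it were smooth, we would have $(C,L_j)\ge4$ on it,
contradicting $(F,L_j)=2$. By (a) it is $D+\ol D$ with $D\cap\ol D=L_j$.
The curves $D|_S$ and $\ol D|_S$ have sum $C$ and meet only at $p$ and $\ol p$,
so they are the given chain and its conjugate.
\end{proof}

Choose real sections $s_j\in H^0(F)$ with $(s_j)=D_j+\ol D_j$.
No two of $t,s_0,\dots,s_{k-1}$ are proportional.

\section{Existence of a reducible member of $|3F|$}\label{s:u}
Put $\delta_j=C_j-\ol C_j\in N$, and $a_j=\delta_j+\dots+\delta_k$ for
$2\le j\le k$. We have
$\langle\delta_i,\delta_j\rangle=(C_i,\ol C_j)-(C_i,C_j)$. So by Proposition
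\ref{prop:cl} the vectors $a_2,\dots,a_k$ are orthonormal, and
$$\langle\delta_1,\delta_1\rangle=3,\qquad\langle\delta_1,a_2\rangle=0,\qquad
\langle\delta_1,a_j\rangle=1\quad(j\ge3).$$
The orthogonal complement of the $a_j$ in $N$ is $\ZZ^{5-k}$. It contains
$\delta_1-a_3-\dots-a_k$, whose square is $5-k\le2$. Hence it has an orthonormal
basis $b_1,\dots,b_{5-k}$ such that
\begin{equation}\label{delta}
\delta_1=a_3+\dots+a_k+b_1+\dots+b_{5-k}.
\end{equation}

\begin{lemma}\label{lemma:X}
For $1\le i\le5-k$ we have $h^0(C,F+b_i)=1$, and there is a divisor
$X_i\in|F+b_i|$ such that $X_i\cap C=B$ as sets.
\end{lemma}

\begin{proof}
Since $(b_i,C_j)=-(b_i,\ol C_j)=-\langle b_i,\delta_j\rangle$, the degrees of
$F+b_i$ are
$$-2,0,\dots,0,1\ \text{ on }C_1,\dots,C_k,\qquad
0,\dots,0,1\ \text{ on }\ol C_1,\dots,\ol C_k.$$
So a section over $C$ vanishes on $B$. It is therefore the same as a section
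over the chain $C_k+\ol B+\ol C_k$ which vanishes at the two ends. After these
two points are subtracted, the bundle has degree zero on each component of the
chain, and so is trivial. Thus there is one section up to a constant, and it has
no zero outside $B$. It extends to $Z$ by Lemma \ref{lemma:K} (ii).
\end{proof}

Choose real sections $h_i\in H^0(2F)$ with $(h_i)=X_i+\ol X_i$.
They do not vanish identically on $C_k$ or on $\ol C_k$.

\begin{definition}\label{def:exc}{\em
A space of type II is {\em exceptional} if $h_1|_C$ and $h_2|_C$ are
proportional.}
\end{definition}

\begin{proposition}\label{prop:u}
There is a section $u\in H^0(3F)$ such that $u|_{C_k}=0$, $u|_{\ol C_k}\neq0$,
and $u\ol u$ is a non-zero constant multiple of
$$s_0^{k-3}s_1\cdots s_{k-1}\,h_1\cdots h_{5-k}.$$
\end{proposition}

\begin{proof}
Consider the effective divisor
$$U=(k-3)D_0+D_1+\dots+D_{k-1}+X_1+\dots+X_{5-k}.$$
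It contains $C_k$ but not $\ol C_k$, and $U+\ol U\in|6F|$. Put
$\omega=\delta_1+\dots+\delta_k$, which equals $\sum a_j+\sum b_i$ by
\eqref{delta}. In $N$ we have
$$D_0-\ol D_0=\omega,\qquad D_j-\ol D_j=2a_{j+1}-\omega\quad(j\ge1),\qquad
X_i-\ol X_i=2b_i.$$
Hence $U-\ol U=(k-3)\omega-(k-1)\omega+2\omega=0$ in $N$. As $\Pic Z$ is torsion
free, $U\in|3F|$. Take $u$ with $(u)=U$.
\end{proof}

\section{Restriction of $2F$ and $3F$ to the cycle}\label{s:res}

\begin{proposition}\label{prop:2F}
There is a section $x\in H^0(2F)$ vanishing on $D_0$ such that
$$H^0(2F)=S^2H^0(F)\oplus\CC x\oplus\CC\ol x.$$
\end{proposition}

\begin{proof}
By \eqref{van}, a section of $2F$ over $C$ is a pair of sections of degree two
over $C_k$ and $\ol C_k$ which vanish at the nodes. So $h^0(C,2F)=2$.
By Lemma \ref{lemma:K} (i) and $h^0(2F)=5$, restriction gives an isomorphism
$H^0(2F)/S^2H^0(F)\simeq H^0(C,2F)$. Choose $x$ with $x|_{C_k}=0$ and
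$x|_{\ol C_k}\ne0$. This gives the direct sum, and it remains to show that
$x|_{D_0}$ is a constant multiple of $t^2$, which we can then subtract.
Let $p=C_k\cap\ol C_1$, a point of $L_0$.

On the surface $\ol D_0$ the section $t$ cuts out $\ol B+\ol C_k$. So there
$2F-\ol B=F+\ol C_k$, which has degree $-1$ on $\ol C_1$ because $k\ge3$.
Hence $x|_{\ol D_0}$, which vanishes on $\ol B$, vanishes at least twice along
$\ol C_1$. In particular $x|_{L_0}$ vanishes at least twice at $p$.

On the surface $D_0$ the section $t$ cuts out $B+C_k$, so $x|_{D_0}=ty$ with
$y\in H^0(D_0,F)$. Since $t|_{L_0}$ has a simple zero at $p$, we get $y(p)=0$.
Also $y$ vanishes on $B$ by \eqref{van}. Thus $y$ has two zeros on $C_k$, where
$F$ has degree one. So $y$ vanishes on $B+C_k$, and is a constant multiple
of $t$.
\end{proof}

Let $A=\bigoplus A_m$ be the subring of $\bigoplus H^0(mF)$ generated by
$s_0,t,x,\ol x$. Since $\Phi(Z)$ is the whole scroll, $A$ is a polynomial ring
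in these four elements, of weights $1,1,2,2$, and
$Y=\operatorname{Proj}A=\mathbb P(1,1,2,2)$. We have $A_2=H^0(2F)$.
By Lemma \ref{lemma:K} (i), $A_3$ is the space of sections of $3F$ which vanish
on $C$.

\begin{proposition}\label{prop:3F}
$H^0(3F)=A_3\oplus\CC u\oplus\CC\ol u$.
\end{proposition}

\begin{proof}
Let $f\in H^0(3F)$. It vanishes on $B+\ol B$. On $S$, the bundle
$3F-B-\ol B=2F+C_k+\ol C_k$ has degree $-1$ on $\ol C_1$, so $f|_S$ vanishes at
least twice along $\ol C_1$. Therefore $f|_{C_k}$ has a double zero at
$C_k\cap\ol C_1$ and a zero at $C_{k-1}\cap C_k$. As its degree is three, it
lies in a fixed one-dimensional space. The same holds on $\ol C_k$. So the image
of $H^0(3F)$ in $H^0(C,3F)$ has dimension at most two. By Proposition
\ref{prop:u}, $u|_C$ and $\ol u|_C$ are linearly independent, and so they form a
basis of the image.
\end{proof}

\section{Defining equations of the branch divisors}\label{s:eq}

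\begin{theorem}\label{thm:main}
Let $Z$ be a Moishezon twistor space on $4\CP^2$ of type II or III.
There are homogeneous coordinates $z_0,\dots,z_4$ on $\CP^4$ in which the scroll
is $Y=\{z_0z_1=(z_0-z_1)z_2\}$, and in which the branch divisor of the
anticanonical map is the intersection of $Y$ with the following quartic.
\begin{enumerate}
\item[(i)] For type II the quartic is
$$z_0z_1z_3z_4=Q(z_0,\dots,z_4)^2,$$
except that if $Z$ is exceptional, the factor $z_4$ on the left is replaced by
$z_3+f(z_0,z_1,z_2)$ with $f$ linear.
\item[(ii)] For type III the quartic is
$$z_0z_1z_4(z_0-\lambda z_1)=Q(z_0,\dots,z_4)^2,$$
where $\lambda$ is real and $\lambda\ne0,1$.
\end{enumerate}
In each case $Q$ is a quadratic form, and $Q(0,0,z_2,z_3,z_4)$ has rank two.
In particular its discriminant is zero.
\end{theorem}

\begin{remark}{\em
One may keep the conic $z_0^2=z_1z_2$ by taking $s_0s_1,s_0^2,s_1^2$ as the
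first three coordinates in the proof below. The factor $z_1$ in the quartics
then becomes $z_0-z_1$, and $\lambda$ becomes $\lambda/(\lambda-1)$.
The proof also works for $k=5$, where no $X_i$ is needed, and gives the equation
for type IV found in \cite{Ho08}.}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Rescale the $s_j$ by real constants so that $s_0=s_1-s_2$ and, if $k=4$,
$s_3=s_1-\lambda s_2$. Here $\lambda$ is real, and $\lambda\neq0,1$ because no
two $s_j$ are proportional.

We first find the quadratic equation. The product $x\ol x$ vanishes on
$D_0+\ol D_0$, so $x\ol x/s_0$ is a real section of $3F$.
By Proposition \ref{prop:3F},
$$x\ol x/s_0=g+cu+\ol c\,\ol u$$
with $c\in\CC$ and a real $g\in A_3$. We have $c\ne0$, since $s_0$ does not
divide $x\ol x$ in the polynomial ring $A$. Rescale $u$ so that $c=1/2$, and put
\begin{equation}\label{Q}
Q=x\ol x-s_0g,\qquad P=s_0^{k-1}s_1\cdots s_{k-1},\qquad h=h_1\cdots h_{5-k}.
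\end{equation}
After absorbing a real constant in $h_1$, we have
\begin{equation}\label{sumprod}
s_0u+s_0\ol u=2Q,\qquad s_0u\cdot s_0\ol u=Ph.
\end{equation}
Thus $w=s_0(u-\ol u)/2$ satisfies
$$w^2=G,\qquad\text{where }\ G=Q^2-Ph\in A_8.$$

Next we show that $G$ is square-free. Suppose that $H^2$ divides $G$, with $H$
irreducible. Since $G\equiv x^2\ol x^2$ modulo $s_0$, the polynomial $H$ is
congruent to a non-zero constant times $x$, $\ol x$ or $x\ol x$. As $G$ is real,
in the first two cases $(H\ol H)^2$ divides $G$. Comparing degrees, we see that
in every case $G$ is a square in $A$, and so $w\in A$. Then $(Q+w)(Q-w)=Ph$
shows that $s_0$ divides $Q+w=s_0u$ or $Q-w=s_0\ol u$ in $A$. Hence $u$ or
$\ol u$ lies in $A_3$, contrary to Proposition \ref{prop:3F}.

It follows that $G/t^8$ is not a square in $\CC(Y)$. It is the square of
$w/t^4\in\CC(Z)$, and $\Phi$ has degree two, so
$\CC(Z)=\CC(Y)\big(\sqrt{G/t^8}\big)$. This extension is branched along exactly
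those prime divisors on which $G/t^8$ has odd order. Since $G$ is square-free,
the branch divisor is $\{Ph=Q^2\}$.

Finally we choose the coordinates. The sections
$$z_0=s_0s_1,\qquad z_1=s_0s_2,\qquad z_2=s_1s_2$$
form a basis of $S^2H^0(F)$ and satisfy $z_0z_1=(z_0-z_1)z_2$. We have
$P=z_0z_1$ if $k=3$, and $P=z_0z_1(z_0-\lambda z_1)$ if $k=4$. Sections of $2F$
are independent modulo $z_0,z_1,z_2$ exactly when they are independent on $C$.
So for type III we can take $z_4=h_1$, and for non-exceptional type II we can
take $z_3=h_1$ and $z_4=h_2$. In the exceptional case $h_1h_2=z_3(z_3+f)$ for a
suitable multiple $z_3$ of $h_1$. Where a coordinate is still missing, we
complete the basis arbitrarily.

Write $g=s_1g_1+s_2g_2$ with $g_1,g_2\in A_2$. Then \eqref{Q} reads
$$Q=x\ol x-z_0g_1-z_1g_2.$$
On the plane $z_0=z_1=0$ this is the product of the independent linear forms $x$
and $\ol x$, so it has rank two.
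\end{proof}

\section{Necessity of the changes in the coordinates}\label{s:coord}
We keep the notation of the last proof. First note that a space of type II is
exceptional if and only if $(b_1-b_2)|_C$ is trivial. One direction follows from
$h^0(C,F\pm b_i)=1$. For the other, write $h_i=f_if_i'$ with $(f_i)=X_i$.
If $h_1=\kappa h_2$ on $C$, then $f_1/f_2$ on $C\setminus B$ and
$\kappa f_2'/f_1'$ on $C\setminus\ol B$ glue to a trivialization.

\begin{proposition}\label{prop:uniq}
Suppose that the branch divisor is also cut out by $Q'^2-P'h'$, where
$Q'\in A_4$, $P'\in\CC[s_0,t]$, and $h'=h'_1\cdots h'_{5-k}$ with $h_i'\in A_2$.
Then $P'$ is proportional to $P$. If $Z$ is exceptional, then $h_1'|_C$ and
$h_2'|_C$ are proportional.
\end{proposition}

\begin{proof}
After rescaling, $(Q-Q')(Q+Q')=Ph-P'h'$. Regard both sides as polynomials in
$x,\ol x$. The quadratic part of $Q$ is $x\ol x$, so after changing the sign of
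$Q'$ we may assume that $Q+Q'$ has degree two. The right side has degree at most
$5-k$. Hence $\rho=Q-Q'$ lies in $\CC[s_0,t]$, and is zero if $k=4$. So
$x^{5-k}$ does not occur in
$$\rho\,(2Q-\rho)=Ph-P'h'.$$
It does occur in $h$, because $h_i|_{\ol C_k}\ne0$. Therefore $P'$ is
proportional to $P$.

Now let $k=3$ and rescale so that $P'=P$. The coefficient of $x\ol x$ shows that
$\rho=cP$ for a constant $c$. Put $v=f_1f_2$, $v'=h/v$, $d=s_0u/v$ and $d'=P/d$.
These sections are holomorphic, and $d,d'$ vanish on $C$. By \eqref{sumprod},
$$h_1'h_2'=h-2cQ+c^2P=(v-cd')(v'-cd).$$
So $(h_i')=X_i'+X_i''$ with effective divisors such that
$X_1'+X_2'=(v-cd')$ and $X_1''+X_2''=(v'-cd)$. Then $X_i'\cap C\subset B$ and
$X_i''\cap C\subset\ol B$. As $h_i'$ vanishes on $B$, we have $X_i'\cap C=B$.

Hence $X_i'$ has degree zero on $\ol C_1$ and $\ol C_2$. Its degrees on $C_3$
and $\ol C_3$ are positive, and they equal one because those of $X_1'+X_2'$
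equal two. Thus $\xi=X_i'-F-b_1$ has degree zero on
$C_3,\ol C_1,\ol C_2,\ol C_3$. By (b) we have $\xi+\ol\xi=(\deg\xi)F$, and
intersecting with $C_3$ gives $\deg\xi=0$. So $\xi\in N$ is orthogonal to
$\delta_1,\delta_2,\delta_3$, and is a multiple of $b_1-b_2$.

If $Z$ is exceptional, $X_i'$ and $X_i''$ therefore restrict on $C$ to $F+b_1$
and $F-b_1$. Each of these has only one section up to a constant, so $h_i'|_C$
is a multiple of $h_1|_C$.
\end{proof}

If the conic is $z_0^2=z_1z_2$, then $z_0=\alpha\beta$ and $z_1=\alpha^2$ for a
basis $\alpha,\beta$ of $H^0(F)$. The forms $z_0z_1$ and
$z_0z_1(z_0-\lambda z_1)$ then have two and three distinct linear factors, while
$P$ has three for type II and four for type III. So the quartics of
\cite{Ho11b} never hold with that equation of the conic. The proposition also
shows that an exceptional space has no equation $z_0z_1z_3z_4=Q^2$ in which
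$z_0,z_1,z_2$ span $S^2H^0(F)$ and $z_3,z_4$ are the remaining coordinates.

\begin{proposition}
Exceptional twistor spaces exist.
\end{proposition}

\begin{proof}
Here, and only here, we use the deformation theory of \cite[Section 6]{Ho11b}.
Spaces of type III exist. For such a space, the pair $(Z,S)$ has unobstructed
deformations and $H^1(\Theta_{Z,S})\to H^1(\Theta_S)$ is surjective. So every
small real deformation of $S$ is a real member of $|F|$ in a nearby twistor
space. That space is of type II if the self-intersection numbers of the new
cycle are those of type II.

Take $Z$ of type III and contract $C_4$ and $\ol C_4$ in $S$. The curve
$\ol C_4$ goes to a node $o\in C_1$ of a cycle $C'$ of length six. Let $\zeta$
be a coordinate on $C_1$ which is $0$ at $o$ and $\infty$ at the other node.
Blow up a point $p\in C_1$ with small $\zeta(p)\ne0$, together with $\ol p$.
This gives a small real deformation $S_p$ of $S$. The strict transform of $C'$
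has self-intersection numbers $-3,-2,-1,-3,-2,-1$, so $S_p$ lies in a space of
type II.

The two classes in \eqref{delta} for this space are the old class $b_1$ and
$b_2=\ol E-E$, where $E$ is the exceptional curve over $p$. So $b_1-b_2$
restricts to
$$\tau(p)=b_1|_{C'}\otimes\mathscr O_{C'}(p-\ol p)\in\Pic^0(C')\simeq\CC^*.$$
The real structure preserves the cyclic order of $C'$, so it acts on $\CC^*$ by
complex conjugation. Hence $|\tau(p)|=1$, and $\tau(p)$ is a constant times
$\big(\zeta(p)/\ol{\zeta(p)}\big)^{\pm1}$. For a suitable argument of $\zeta(p)$
we get $\tau(p)=1$, and the space is exceptional.
\end{proof}

\end{document}
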